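\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hr}{\HH_{\mathrm{res}}}
\newcommand{\Hn}{\HH_{\mathrm{nr}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\mathrm{Id}}

\title{A one-step proof of the Poincar\'e-Dulac theorem\\ for bundle holomorphic contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the normalization theorem of Berteloot, Dupont and Molino for tame and regular contracting bundle maps. After one rescaling of the fibres, the conjugacy and the resonant normal form are found together, as the fixed point of a contraction in a Banach space. The proof requires no induction on the degree or on time, and no non-linear map has to be inverted or iterated along the base.
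\end{abstract}

\section{Introduction and results}

Let $G=A+g$ be a holomorphic contraction fixing the origin of $\C^k$, with invertible linear part $A$. A coordinate $I+h$ linearizes $G$ exactly when $A\circ h-h\circ G=g$. If $k=1$, the operator $h\mapsto A\circ h-h\circ A$ is invertible on bounded holomorphic functions vanishing to order two. On a small disc $g$ is only a perturbation, and Koenigs' theorem follows. If $k\geq 2$, resonances may prevent this operator from being onto, and the Poincar\'e-Dulac theorem only conjugates $G$ to $A+p$, where $p$ is a resonant polynomial. The customary proof has two stages: the non-resonant monomials are removed degree after degree, and the resulting conjugacy between jets is then turned into a true one (see \cite{St}, \cite{RR}).

In this note we treat $p$ as a second unknown. The operator becomes $(p,h)\mapsto p+A\circ h-h\circ A$, which is invertible again, and the perturbation argument goes through in one stage. This works equally well for families of contractions.

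\medskip

We adopt the framework of \cite{BDM}. Let $X$ be a set, $\tau:X\to X$ a bijection and $B(t)$ the open euclidean ball of radius $t$ in $\C^k$. The \emph{tube} of radius $r:X\to\,]0,+\infty[$ is $E(r):=\{(x,v)\in X\times\C^k,\ |v|<r(x)\}$. A \emph{bundle map} over $\sigma\in\{\Id_X,\tau\}$ is a map $K:(x,v)\mapsto(\sigma(x),K_x(v))$, defined on a tube, whose fibre maps $K_x$ are holomorphic and fix the origin. We write $I$ for the identity and $\Lip K:=\sup_x\Lip K_x$. We say that $K$ \emph{contracts} a tube if it sends this tube into itself and $\Lip K<1$ there.

A function $r:X\to\,]0,1]$ is \emph{$\delta$-slow} if $e^{-\delta}r\leq r\circ\tau\leq e^{\delta}r$, and $1/r$ is then \emph{$\delta$-fast}. A bundle map is \emph{tame} if, for every $\delta>0$, it sends some tube of $\delta$-slow radius into some tube of $\delta$-fast radius.

Fix an orthogonal splitting $\C^k=L_1\oplus\dots\oplus L_l$, written $v=v_1+\dots+v_l$, and real numbers $\Lambda_l<\dots<\Lambda_1<0$. Let $q$ be the integer part of $\Lambda_l/\Lambda_1$. For $\alpha\in\N^l$ we set $|\alpha|:=\sum\alpha_i$ and $\alpha\cdot\Lambda:=\sum\alpha_i\Lambda_i$. A polynomial map has \emph{type} $(j,\alpha)$ if it takes its values in $L_j$ and is homogeneous of degree $\alpha_i$ in $v_i$ for every $i$. The type is \emph{resonant} if $\alpha\cdot\Lambda=\Lambda_j$, which forces $|\alpha|\leq q$. A bundle map is \emph{resonant} if its Taylor expansion only contains terms of resonant types.

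\begin{defn}\label{rc}
A bundle map over $\tau$ is regular contracting, with margin $\epsilon>0$, if its linear part $A$ satisfies
\begin{equation}\label{rates}
A_x(L_j)=L_j\quad\text{and}\quad e^{\Lambda_j-\epsilon}|v|\leq|A_x(v)|\leq e^{\Lambda_j+\epsilon}|v|\quad\text{for all } x\in X,\ v\in L_j,\ 1\leq j\leq l,
\end{equation}
and if $\epsilon$ is so small that
\begin{equation}\label{gap}
(|\alpha|+1)\,\epsilon<|\alpha\cdot\Lambda-\Lambda_j|\quad\text{for every non-resonant type with } 2\leq|\alpha|\leq q+1.
\end{equation}
\end{defn}

In \cite{BDM} the smallness of $\epsilon$ is written $\epsilon\ll|\Lambda_1|$. It is used there through Lemma 2.5, which requires (\ref{gap}) with $|\alpha|+2$ in place of $|\alpha|+1$, so our assumption is no stronger. The main theorem of that paper (Theorem 1.3) is the case $\delta=\epsilon$ of the following statement.

\begin{thm}\label{main}
Let $G$ be a tame and regular contracting bundle map over $\tau$, let $\delta>0$ and $0<\kappa<1$. There exist a $\delta$-slow function $r$, a resonant bundle map $R$ over $\tau$ with the same linear part as $G$, and a bundle map $V$ over $\Id_X$ with $d_0V_x=\Id$ and $\Lip(V-I)<\kappa$ on $E(r)$, such that the diagram
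\[
\xymatrix{
E(r) \ar[r]^{G} \ar[d]_{V} & E(r) \ar[d]^{V} \\
E(2r) \ar[r]^{R} & E(2r) }
\]
commutes. Both $G$ and $R$ contract $E(r)$ and $E(2r)$.
\end{thm}

Non-autonomous normal forms go back to Guysinsky-Katok \cite{GK} in the smooth case and to Jonsson-Varolin \cite{JV} in the holomorphic case. See also Kalinin-Sadovskaya \cite{KS}, Melnick \cite{Mel} and Kalinin \cite{K}. The proofs in \cite{JV}, \cite{BDM}, \cite{KS} and \cite{K} follow the two stages recalled above. So does the proof of Berteloot-Dupont \cite{BD}, who avoid resonances by allowing exponentially distorted coordinates.

Two works are closer to ours. Abate-Abbondandolo-Majer (\cite{AAM}, Appendix A) shorten the second stage by a rescaling and the implicit function theorem, but still normalize the jets by induction. Tsujii \cite{T} avoids the induction on the degree for one-sided sequences of smooth maps. He rescales, constructs finite chains of coordinates backwards in time by solving an implicit equation at each step, and lets the length of the chain tend to infinity. This scheme needs the conjugation by $A$ to contract the terms which are removed, so all the types with $\alpha\cdot\Lambda\geq\Lambda_j$ remain in the normal form. A further normalization, such as the induction on the degree in \cite{K}, is needed to reach a resonant map.

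Our argument only asks that $1$ be outside the spectrum of the conjugation operator on the non-resonant terms. Therefore all times, all degrees and both signs of $\alpha\cdot\Lambda-\Lambda_j$ are handled by a single equation, and slow functions are needed only to rescale. The ingredients themselves are classical. The bounds for the homological operator on each type are those of \cite{JV}, \cite{BDM} and \cite{KS}. Meyer \cite{Mey} proved Poincar\'e's linearization theorem by scaling and the implicit function theorem. Adding unknowns to fill a cokernel is the idea behind Moser's modifying terms \cite{Mo}. What we have not found in the literature is their combination into one fixed point problem that gives Theorem \ref{main}.

\medskip

Sections \ref{gen} and \ref{norm} contain the whole proof, which relies on the Schwarz lemma, the Cauchy estimates and Banach's fixed point theorem. The appendix is not needed for it. There we recover the two other results on bundle maps established in \cite{BDM}: the estimate for iterated resonant maps, used in the applications to endomorphisms of $\C\mathbb{P}^k$, and the conjugacy of highly tangent maps. We do not revisit the applications themselves.

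\section{Generalities}\label{gen}

\subsection{A Banach space of bundle maps}

Let $B:=B(1)$. We denote by $\HH$ the Banach space of families $u=(u_x)_{x\in X}$ of holomorphic maps $u_x:B\to\C^k$ such that $u_x(v)=O(|v|^2)$ and
\[ \|u\|:=\sup_{x\in X}\,\sup_{v\in B}|u_x(v)|<+\infty. \]
The Schwarz lemma and the Cauchy estimates give
\begin{align}
&|u_x(v)|\leq\|u\|\,|v|^m &&\text{if $u_x$ vanishes to order $m$ at $0$},\label{schwarz}\\
&\Lip u\leq\|u\|/(1-t) &&\text{on $B(t)$, for $0<t<1$}.\label{cauchy}
\end{align}

Let $\HH_{j,\alpha}$ be the subspace of families of type $(j,\alpha)$, and $\HH_{>q}$ the subspace of those which vanish to order $q+1$. Taylor coefficients are bounded by a multiple of $\|u\|$, so we have a finite direct sum of closed subspaces
\begin{equation}\label{split}
\HH=\HH_{>q}\ \oplus\bigoplus_{1\leq j\leq l,\ 2\leq|\alpha|\leq q}\HH_{j,\alpha}.
\end{equation}
Let $\Hr$ be the sum of the $\HH_{j,\alpha}$ of resonant type, and $\Hn$ the sum of all the other summands, including $\HH_{>q}$. The polynomial maps of degree at most $q$ form a finite dimensional space. Hence there is a constant $C_0$ such that
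\begin{equation}\label{poly}
\Lip p\leq C_0\|p\|\quad\text{on $B(2)$, for every } p\in\Hr.
\end{equation}

\subsection{Rescaling the fibres}

Let $\rho$ be a $\delta$-slow function. To a bundle map $K$ over $\sigma$ we associate
\[ K^\rho_x(v):=\frac{K_x(\rho(x)v)}{\rho(\sigma(x))}. \]
This is a conjugation by homotheties of the fibres, which turns $E(t\rho)$ into $X\times B(t)$. It respects compositions and types. It preserves Lipschitz constants if $\sigma=\Id_X$, and changes them by a factor between $e^{-\delta}$ and $e^{\delta}$ if $\sigma=\tau$. In particular, if $A$ satisfies (\ref{rates}), then $A^\rho$ satisfies (\ref{rates}) with $\epsilon+\delta$ in place of $\epsilon$. Note also that $A^{c\rho}=A^\rho$ for every constant $c>0$.

\begin{lem}\label{scale}
Let $G$ be a tame bundle map over $\tau$ whose linear part satisfies $|A_x|\leq1$, and let $\delta>0$. There is a $\delta$-slow function $\rho_1$ such that, for every $0<c\leq 1$ and every $\delta$-slow function $\rho\leq c\rho_1$,
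\[ |G^\rho_x(v)-A^\rho_x(v)|\leq 2c\,e^{\delta}|v|^2\quad\text{for all } x\in X,\ v\in B(1/c). \]
\end{lem}

\begin{proof}
Choose $\delta/3$-slow functions $a$ and $1/b$ such that $G(E(a))\subset E(b)$. The function $\rho_1:=a^2/(b\circ\tau)$ is $\delta$-slow and $\rho_1\leq a$. On $B(a(x))$ we have $|G_x-A_x|\leq 2b(\tau(x))$, hence $|G_x(w)-A_x(w)|\leq2|w|^2/\rho_1(x)$ by the Schwarz lemma. Take $w=\rho(x)v$ and divide by $\rho(\tau(x))$.
\end{proof}

\section{Normalization in one step}\label{norm}

In the next two subsections $A$ is a linear regular contracting bundle map. Condition (\ref{gap}) for $j=l$ and $\alpha=(q+1,0,\dots,0)$ reads
\begin{equation}\label{tail}
(q+2)\,\epsilon<\Lambda_l-(q+1)\Lambda_1.
\end{equation}
The right hand side is at most $|\Lambda_1|$, so that $|A_x|\leq M:=e^{\Lambda_1+\epsilon}<1$.

The letters $g,p$ will stand for elements of $\HH$ viewed as bundle maps over $\tau$, and $h$ for an element viewed over $\Id_X$. For instance $(A\circ h)_x=A_x\circ h_x$ and $(h\circ A)_x=h_{\tau(x)}\circ A_x$. We endow $\Hr\times\Hn$ with the norm $\max\{\|p\|,\|h\|\}$.

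\subsection{The linear equation}

\begin{lem}\label{linear}
The operator $\mathcal{L}(p,h):=p+A\circ h-h\circ A$ is an isomorphism from $\Hr\times\Hn$ onto $\HH$.
\end{lem}

\begin{proof}
Set $(Th)_x:=A_x^{-1}\circ h_{\tau(x)}\circ A_x$, so that $\mathcal{L}(p,h)=p+A\circ(h-Th)$. Since $A$ is block diagonal, $T$ preserves each summand of (\ref{split}), and $h\mapsto A\circ h$ is an automorphism of each of them. It is thus enough to see that, on each summand of $\Hn$, either $\|T\|<1$, or $T$ is invertible and $\|T^{-1}\|<1$. Indeed a geometric series then inverts $1-T$.

On $\HH_{>q}$, (\ref{schwarz}) and (\ref{tail}) give $\|T\|\leq e^{-\Lambda_l+\epsilon}M^{q+1}<1$.

Let $h\in\HH_{j,\alpha}$. By (\ref{rates}) we may write $A_x(v)=\sum_i e^{\Lambda_i+\epsilon}w_i$ with $w_i\in L_i$ and $|w|\leq|v|$. By homogeneity $h_{\tau(x)}(A_x(v))=e^{\alpha\cdot\Lambda+|\alpha|\epsilon}\,h_{\tau(x)}(w)$, and this vector belongs to $L_j$. The same computation applies to the inverse $(T^{-1}h)_{\tau(x)}=A_x\circ h_x\circ A_x^{-1}$. We obtain
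\[ \|T^{\pm1}\|\leq e^{\pm(\alpha\cdot\Lambda-\Lambda_j)+(|\alpha|+1)\epsilon}\quad\text{on }\HH_{j,\alpha}. \]
If the type is not resonant, one of these two bounds is less than $1$ by (\ref{gap}).
\end{proof}

\subsection{The conjugacy equation}

\begin{prop}\label{fixed}
For every small enough $t>0$ there is $0<\eta\leq t$ with the following property. If $g\in\HH$ and $\|g\|\leq\eta$, there exist $p\in\Hr$ and $h\in\Hn$, of norm at most $t$, such that
\begin{equation}\label{conj}
(I+h)\circ(A+g)=(A+p)\circ(I+h)\quad\text{on } X\times B.
\end{equation}
\end{prop}

\begin{proof}
Let $t\leq(1-M)/2$, assume $\|g\|\leq t$ and put $G:=A+g$. Let $\Omega$ be the closed ball of radius $t$ in $\Hr\times\Hn$. Expanding both sides, we see that (\ref{conj}) is equivalent to $\mathcal{L}(p,h)=g+Q(p,h)$, where
\[ Q(p,h):=[\,h\circ G-h\circ A\,]-[\,p\circ(I+h)-p\,]. \]
The maps $A_x$ and $G_x$ send $B$ into $B(\frac{1+M}{2})$, and $\Id+h_x$ sends $B$ into $B(2)$ when $\|h\|\leq t$. So $Q:\Omega\to\HH$ is well defined, and $Q(0,0)=0$. For $(p,h)$ and $(p',h')$ in $\Omega$ we have
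\begin{align*}
Q(p,h)-Q(p',h')={}&[\,(h-h')\circ G-(h-h')\circ A\,]\\
&-[\,(p-p')\circ(I+h)-(p-p')\,]\\
&-[\,p'\circ(I+h)-p'\circ(I+h')\,].
\end{align*}
By (\ref{cauchy}) and (\ref{poly}), the norms of the three brackets are at most
\[ \frac{2}{1-M}\,\|h-h'\|\,\|g\|,\qquad C_0\,\|p-p'\|\,\|h\|,\qquad C_0\,\|p'\|\,\|h-h'\|. \]
Hence $Q$ is $Ct$-Lipschitz on $\Omega$, where $C:=2C_0+2/(1-M)$.

Assume now that $Ct\,\|\mathcal{L}^{-1}\|\leq1/2$, and choose $0<\eta\leq t$ with $\eta\,\|\mathcal{L}^{-1}\|\leq t/2$. If $\|g\|\leq\eta$, the map $\mathcal{L}^{-1}(g+Q)$ is $1/2$-Lipschitz on $\Omega$ and moves the origin by at most $t/2$. It therefore sends $\Omega$ into itself, and its fixed point solves (\ref{conj}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Decreasing $\delta$ only strengthens the conclusion. We may thus assume that the finitely many strict inequalities (\ref{gap}) still hold for $\epsilon+\delta$. In particular $\Lambda_1+\epsilon+\delta<0$. Let $\rho_1$ be given by Lemma \ref{scale}. Then $A^{\rho_1}$ is regular contracting with margin $\epsilon+\delta$. We apply Proposition \ref{fixed} to it, with $t$ so small that
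\[ 2t<\kappa\qquad\text{and}\qquad e^{\Lambda_1+\epsilon}+2te^{\delta}<e^{-\delta}, \]
and get $\eta\leq t$. Set $\rho:=c\rho_1$, where $0<c\leq1$ and $2ce^\delta\leq\eta$. By Lemma \ref{scale}, $G^\rho=A^{\rho_1}+g$ with $\|g\|\leq\eta$. Let $(p,h)$ be the corresponding solution of (\ref{conj}), and define $V$ and $R$ by
\[ V^\rho:=I+h,\qquad R^\rho:=A^{\rho_1}+p. \]
Then $d_0V_x=\Id$, the map $R$ is resonant with linear part $A$, and $V\circ G=R\circ V$ on $E(\rho)$.

Let $r:=\rho/4$. By (\ref{cauchy}), the maps $g$, $p$ and $h$ are $2t$-Lipschitz on $B(1/2)$. Therefore, on $E(2r)$,
\[ \Lip(V-I)\leq2t<\kappa,\qquad \max\{\Lip G,\Lip R\}\leq e^{\Lambda_1+\epsilon}+2te^{\delta}<e^{-\delta}. \]
The first inequality shows that $V(E(r))\subset E(2r)$. Since $r$ is $\delta$-slow, the second one shows that $G$ and $R$ contract $E(r)$ and $E(2r)$. \qed

\begin{rem}
Tameness served only to provide one pair $(a,b)$ in Lemma \ref{scale}, for one value of $\delta$ such that $\epsilon+\delta$ satisfies (\ref{gap}). If $X$ is a measurable space and $\tau^{\pm1}$, $a$, $b$, $G$ are measurable, then $r$, $V$ and $R$ are measurable: it suffices to run the proof in the closed subspace of $\HH$ made of the families with measurable Taylor coefficients.
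\end{rem}

\begin{rem}
For $l=1$, resonant maps are linear and (\ref{gap}) means $3\epsilon<|\Lambda_1|$. This bound is sharp. Take for $X$ a point, $\Lambda_1=-3\epsilon$ and $\mu=e^{-2\epsilon}$. The map $(z,w)\mapsto(\mu z,\mu^2w+z^2)$ satisfies (\ref{rates}) and is not linearizable.
\end{rem}

\section{Appendix: two complements}

\subsection{Iterates of resonant maps}

Let $\lambda_1\geq\dots\geq\lambda_k$ be the list of the $\Lambda_j$, each one repeated $\dim L_j$ times. We write $K^n_x:=K_{\tau^{n-1}(x)}\circ\dots\circ K_x$. The next statement contains Propositions 2.7 and 2.9 of \cite{BDM}, with a constant in place of the fast function which appears there. Its proof exploits the classical symmetry of resonant maps.

\begin{prop}
Let $R$ be a resonant and regular contracting bundle map which sends $E(r)$ into itself, where $r$ is $\delta$-slow. Then every $R^n$ is resonant, and there is a constant $C$ such that
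\[ e^{-ns\epsilon}\ \leq\ e^{-n(\lambda_1+\dots+\lambda_s)}\,\Big|\bigwedge\nolimits^{s}d_wR^n_x\Big|\ \leq\ C\,e^{ns(2q+3)(\epsilon+\delta)} \]
for all $n\geq1$, $1\leq s\leq k$ and $(x,w)\in E(r)$.
\end{prop}

\begin{proof}
For real $t$, let $D^t$ be the linear map which multiplies $L_j$ by $e^{t\Lambda_j}$. A polynomial map only has terms of resonant types if and only if it commutes with every $D^t$. Hence $R^n$ is resonant, and its degree is at most $q$.

A resonant type $(j,\alpha)$ with $|\alpha|\geq2$ has $\alpha_i=0$ for $i\geq j$. So $d_wR^n_x$ is block triangular, with the same diagonal blocks as $A^n_x$. The eigenvalues of the $j$-th block have modulus at least $e^{n(\Lambda_j-\epsilon)}$. The norm of an exterior power dominates its spectral radius, and the lower bound follows.

Let $\epsilon':=\epsilon+\delta$, $P:=\{\max_j|v_j|\leq1\}$ and $S:=R^{cr}$, the rescaling of $R$ by $cr$. The rescaling by $r$ sends $B$ into $B$, so by the Schwarz lemma the non-linear part of $S_x$ is $O(c)$ on $P$, uniformly in $x$. We fix $c$ so small that the $L_j$-component of $S_x$ is bounded by $e^{\Lambda_j+2\epsilon'}$ on $P$ for every $j$. Then $S_x(P)\subset D^{\gamma}P$, where $\gamma:=1-2\epsilon'/|\Lambda_1|$. As $S$ commutes with $D^\gamma$, we get
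\[ S^n_x(P)\subset D^{n\gamma}P\quad\text{for all } n\geq1. \]
The $L_j$-component of $S^n_x$ is thus a polynomial of degree at most $q$, bounded on $P$ by $e^{n\gamma\Lambda_j}\leq e^{n(\Lambda_j+2(q+1)\epsilon')}$. Its differential on $B(1/c)$ satisfies the same bound up to a constant factor. Undoing the rescaling costs a factor at most $e^{n\delta}$. In an orthonormal basis adapted to the splitting, the $i$-th row of $d_wR^n_x$ therefore has norm $O(e^{n(\lambda_i+(2q+3)\epsilon')})$. We conclude by applying Hadamard's inequality to the minors of order $s$.
\end{proof}

\subsection{Highly tangent bundle maps}

Our proof bypasses Theorem 1.1 of \cite{BDM}, but that result also follows from Lemma \ref{scale}. The contraction used below is Sternberg's \cite{St}; compare with \cite{AAM} and \cite{KS}. As in the proof given in \cite{BDM}, the rate $\theta$ is fixed first.

\begin{prop}
Let $F$ and $N$ be tame bundle maps over $\tau$ with the same Taylor expansion up to degree $d\geq1$. Assume that their linear part satisfies $m|v|\leq|A_x(v)|\leq M|v|$, where $0<m\leq M<1$ and $M^{d+1}/m<\theta<1$. Let $\delta>0$ and $0<\kappa<1$. There exist a $\delta$-slow function $r$ and a $\delta$-fast function $\varphi$ such that:
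\begin{enumerate}
\item $F$ and $N$ contract $E(r)$ and $E(2r)$;
\item $N^{-n}\circ F^n$ converges on $E(r)$ to a bundle map $W=I+O(|v|^{d+1})$, which satisfies $\Lip(W-I)<\kappa$ and $W\circ F=N\circ W$;
\item $|N^n_x(W_x(v))-F^n_x(v)|\leq\varphi(x)(m\theta)^n|v|^{d+1}$ on $E(r)$ for all $n\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t:=\kappa/3$. Fix $0<m_1<m$ and $M<M_1<1$ with $M_1^{d+1}\leq m_1\theta$. Decrease $\delta$ so that $m_1<me^{-\delta}$ and $Me^{\delta}<M_1<e^{-\delta}$. We rescale $F$ and $N$ by a common $\delta/(d+1)$-slow function $\rho$, and keep their names. By Lemma \ref{scale} and the Cauchy estimates, $\rho$ can be chosen so that their non-linear parts have arbitrarily small Lipschitz constants on $B(2/m_1)$. We may thus assume that $F$ and $N$ are $M_1$-Lipschitz there, that each $N_x$ has a $1/m_1$-Lipschitz inverse on $B(2)$, and that $\|F-N\|\leq m_1(1-\theta)t$.

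Consider $\Phi(W):=N^{-1}\circ W\circ F$ on the set of maps $W=I+h$ with $h\in\HH_{>d}$ and $\|h\|\leq t$. The difference $\Phi(W)-I$ vanishes to order $d+1$. By (\ref{schwarz}),
\[ \|\Phi(W)-\Phi(W')\|\leq\frac{M_1^{d+1}}{m_1}\|W-W'\|\leq\theta\,\|W-W'\|, \]
while $\|\Phi(I)-I\|\leq\|F-N\|/m_1\leq(1-\theta)t$. So $\Phi$ is a contraction of this set, and $\Phi^n(I)=N^{-n}\circ F^n$ converges to its fixed point $W=I+h$. Then $W\circ F=N\circ W$, and (\ref{schwarz}) gives on $B$
\[ |N^n_x(W_x(v))-F^n_x(v)|=|h_{\tau^n(x)}(F^n_x(v))|\leq(m\theta)^n|v|^{d+1}. \]
By (\ref{cauchy}), $\Lip h\leq2t<\kappa$ on $B(1/2)$. Back in the original coordinates, the three assertions hold with $r:=\rho/2$ and $\varphi:=\rho^{-(d+1)}$.
\end{proof}

\end{document}
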